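\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\sep}{\operatorname{sep}}
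\newcommand{\etal}{{\em et al.\ }}

\begin{document}
\title{First-order optimal codes for contextual deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes for contextual deletions, a model of nanopore sequencing errors in which a symbol can be lost only if it immediately follows a run of length at least $k$.
For a fixed number $t$ of deletions and $k=\gamma\log n$ with $0<\gamma<1$, the optimal redundancy of length-$n$ binary codes was known to lie between $(1-\gamma)t\log n$ and $2(1-\gamma)t\log n$, up to lower-order terms.
We close this gap. For every alphabet size $q$, every $t$ and every $\gamma\in(0,1)$, the optimal redundancy at $k=\gamma\log_q n$ is $(1-\gamma)t\log_q n+O(\sqrt{\log n})$.
For $\gamma>1/2$, we attain the same leading term with an $O(\log\log n)$ overhead and polynomial-time encoding and decoding.
The sphere-packing bound remains tight to first order when $k$ grows arbitrarily slowly, and for constant $k\geq 16t$ we obtain redundancy at most $(1+80/k)t\log_q n+O(\log\log n)$.
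The codes combine a Sidon-set digest with a randomized rule that makes confusable strings agree on how they are cut into segments.
\end{abstract}

\section{Introduction}
Nanopore sequencers are attractive readers for DNA-based storage, but they lose symbols, and the losses depend on the surrounding sequence. Chen, Milenkovic, Ribeiro and Sima \cite{cmrs} proposed a combinatorial model of this dependence. Given a threshold $k$, a symbol may be deleted only if it immediately follows a run of length at least $k$. Such a deletion is called \emph{contextual}. The basic question is how much redundancy a code of length $n$ needs in order to correct a fixed number $t$ of them.

For $k=1$, any run except the first can lose a symbol, so the model is essentially the classical deletion channel. Levenshtein \cite{lev66} placed the optimal redundancy of binary codes for that channel between $t\log_2 n$ and $2t\log_2 n$ to first order. Alon \etal \cite{alon} improved the upper bound in the second-order term, and En Gad \cite{engad} recently lowered its leading coefficient to $2t-1$ for $t\geq2$ over every fixed alphabet. The coefficient $2t$ can now be attained efficiently \cite{gsy,bui}. All these codes correct contextual deletions, but they gain nothing from the scarcity of long runs.

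The work \cite{cmrs} quantified this gain for binary strings and $k=\gamma\log_2 n$ with $0<\gamma<1$. A typical string then has about $n^{1-\gamma}$ runs of length at least $k$, and the optimal redundancy was shown to lie between $(1-\gamma)t\log_2 n$ and $2(1-\gamma)t\log_2 n$ to first order. The same work gave efficient codes, which for $t=1$ and $\gamma>1/2$ essentially meet the larger of these two values. Thus a factor-two gap like Levenshtein's remained, and we are not aware of any subsequent improvement.

For some restricted channels, a gap of this kind can be closed with Sidon sets \cite{bose}. Checksums of this type are classical for errors that only change the lengths of runs \cite{lev65,dolecek,kovacevic}. Our starting point is their recent use by Xie and Chen \cite{xie} for an adversarial nanopore channel on $\ell$-mers (see also \cite{yege}). They identify \emph{check patterns} that survive the channel and can be matched from left to right, give each pattern an element of a Sidon set, and store one group sum. Every deletion subtracts one element, so the sum identifies all $t$ deletions at the cost of $t$ indices rather than $2t$.

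Two obstacles arise when long runs are used as check patterns for contextual deletions. First, knowing which run caused a deletion does not determine the input, because the run may have absorbed its successor. Second, the channel can shorten a long run below the threshold or merge two long runs. Either event shifts the indices of all later runs. When $\gamma<1/2$, a typical string has polynomially many places where this can happen.

\indent{\em Our contributions.}
We overcome the first obstacle by cutting a string into segments and labeling its symbols so that a contextual deletion removes one label and changes no other. The Sidon digest of \cite{xie} can then be applied to the labels. For $\gamma>1/2$, it suffices to cut before each long run. This gives polynomial-time codes with redundancy $(1-\gamma)t\log_q n+O(\log\log n)$, half of the existential bound of \cite{cmrs}.

For smaller thresholds, we choose the cuts at random. We show that, on a large set of strings, the choices can be coordinated so that any two confusable strings are cut in the same way. The coordination uses exponential clocks, a tool from randomized rounding and low-diameter decompositions \cite{bns,mpx}; retaining only points that lie deep inside their cluster follows the idea of Ramsey partitions \cite{mn}. For every integer $\Delta$ with $4t\leq\Delta\leq k/4$ and $k\leq \log_q n$, we obtain codes with redundancy at most
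\begin{align}
t(\log_q n-k)+2t\Delta+\frac{16t\log_q n}{\Delta}+O(\log\log n).\label{eq:main}
\end{align}
This determines the optimal redundancy to first order for every $t$ and every $\gamma\in(0,1)$. It does the same when $k$ tends to infinity arbitrarily slowly. The codes behind \eqref{eq:main} are not explicit.

\indent{\em Paper outline.} Section~\ref{sec:model} defines the channel and develops the labeling. Section~\ref{sec:large} gives the sphere-packing bound and the explicit construction. Section~\ref{sec:general} proves \eqref{eq:main} and determines the optimal redundancy. Section~\ref{sec:conc} lists the questions that remain.

\section{Channel model and structural results}\label{sec:model}
Let $\Sigma_q=\{0,\ldots,q-1\}$ with $q\geq2$; in examples we use the letters $\mathtt{A},\mathtt{C},\mathtt{G},\mathtt{T}$. The redundancy of $\cC\subset\Sigma_q^n$ is $n-\log_q|\cC|$. Throughout, $q$ and $t\geq1$ are fixed, $1\leq k\leq\log_q n$, and $n$ is sufficiently large in terms of $q$ and $t$. Implied constants do not depend on $n$ or $k$. A \emph{run} is a maximal constant substring, and it is \emph{long} if its length is at least $k$.

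\begin{definition}[Contextual deletions]\label{def:channel}
A contextual deletion removes the symbol that immediately follows a long run, called the trigger of the deletion. We write $\bx\to\by$ if it turns $\bx$ into $\by$. A descendant of $\bx$ is a string obtained from $\bx$ by at most $t$ successive contextual deletions. Two distinct strings of length $n$ are confusable if they have a common descendant. A $(t,k)$-code is a subset of $\Sigma_q^n$ that contains no confusable pair.
\end{definition}

\begin{remark}\label{re:weak}
In Definition~\ref{def:channel}, each trigger is a long run of the current string. One may instead require the adversary to choose at most $t$ long runs of the input and delete the symbols after them simultaneously. Performing these deletions from right to left shows that every output of this weaker channel is a descendant. Our codes are built for the stronger channel, and our upper bound on the code size is proved for the weaker one. All results therefore hold under both conventions.
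\end{remark}

\begin{example}\label{ex:obstacles}
Let $k=4$. The strings $\mathtt{AAAACAA}$, $\mathtt{AAAAACA}$ and $\mathtt{AAAAAAC}$ all have the descendant $\mathtt{AAAAAA}$, so the index of the trigger does not determine the input. Moreover, each of the deletions
\[
\mathtt{AAAATTTTG}\to\mathtt{AAAATTTG},\qquad \mathtt{AAAACAAAA}\to\mathtt{AAAAAAAA}
\]
reduces the number of long runs, so that index is not preserved by the channel.
\end{example}

We will index segments of the string instead of its long runs.

\begin{definition}[Frames]\label{def:frame}
A frame of $\bx$ is a factorization $F=(\bw_1,\ldots,\bw_p)$ of $\bx$ into nonempty strings, called segments, such that every run of $\bx$ lies in a single segment. The type of a segment is its first symbol, and its head is its first run. A symbol or a run in a segment is native if its symbol equals the type, and foreign otherwise. The frame is alternating if consecutive segments have different types.
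\end{definition}

A segment of type $\sigma$ with $N$ native symbols has a unique representation
\begin{align}
\bw=\sigma\,\bg_{N-1}\,\sigma\,\bg_{N-2}\cdots\sigma\,\bg_0,\label{eq:gaps}
\end{align}
where the strings $\bg_a$ are possibly empty and do not contain $\sigma$. We call $\bg_a$ the \emph{gap at level $a$}, and we let $\bg_a$ be empty for $a\geq N$. The \emph{level} of a native run is the level of the gap that follows its last symbol. Let $A(\bw)$ consist of the level of the head and the levels of all long native runs of $\bw$.

\begin{definition}[Carried frames]\label{def:carry}
Let $\bx\to\by$, let $F$ be a frame of $\bx$, and let $G$ be obtained from $F$ by removing the deleted symbol from its segment. The deletion carries $F$ to $G$ if its trigger is native in $F$, and $G$ is a frame of $\by$ with the same sequence of types as $F$. It is an inner deletion if the deleted symbol lies in the same segment as the trigger, and a boundary deletion otherwise.
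\end{definition}

Because levels are counted from the right, both kinds of deletion have a simple effect on \eqref{eq:gaps}.

\begin{lemma}\label{le:effect}
Suppose that $\bx\to\by$ carries $F$ to $G$ and changes the segment $\bw$ into $\bw'$.
\begin{enumerate}[label=(\roman*)]
\item An inner deletion removes the first symbol of $\bg_a$ for some $a\in A(\bw)$. It leaves $N$ and the other gaps unchanged.
\item A boundary deletion decreases $N$ by one and leaves all gaps unchanged.
\item If all runs of $\bx$ have length at most $\Lambda$, then every element of either of the sets $A(\bw),A(\bw')$ is within distance $\Lambda$ of an element of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
The trigger of an inner deletion is a long native run of $\bw$. Its level $a$ belongs to $A(\bw)$, and the symbol after it is the first symbol of $\bg_a$. This proves (i). The native runs stay the same unless $\bg_a$ becomes empty and $a\geq1$. In that case the trigger merges with the next native run, of length $b$ say. The merged run is long and has level $a-b$, so $A(\bw')=(A(\bw)\setminus\{a\})\cup\{a-b\}$. As $b\leq\Lambda$, this gives (iii) for inner deletions.

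A boundary deletion removes the first symbol of $\bw$. Since the type is preserved, $N\geq2$ and $\bg_{N-1}$ is empty. Hence no gap changes and the head keeps its level, so $A(\bw')=A(\bw)$. This proves (ii) and the rest of (iii).
\end{proof}

\begin{example}
Let $k=4$ and $F=(\mathtt{AAAACGAAC},\mathtt{TTTTTGT})$. The first segment has $N=6$, $\bg_2=\mathtt{CG}$ and $\bg_0=\mathtt{C}$, and its head has level $2$. Two inner deletions empty $\bg_2$ and leave the segment $\mathtt{AAAAAAC}$, whose head has level $0$. A third inner deletion empties $\bg_0$. The next deletion with the same trigger is a boundary deletion, which shortens the head of the second segment.
\end{example}

We now define the labels. Fix integers $m$ and $M$. Consider a frame with $p\leq m$ segments, together with \emph{moduli} $\mu_1,\ldots,\mu_p\in\{1,\ldots,M\}$. Every native symbol of $\bw_j$ receives the label $(j,*)$. If a foreign symbol $b$ of $\bw_j$ lies in the gap at level $a$ and has $i$ symbols of that gap to its right, then it receives the label
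\[
(j,\ a\bmod\mu_j,\ i\bmod t,\ b).
\]
All labels belong to a fixed set $\cL=\cL(m,M)$ of size $m(1+qtM)$. Let $P$ be the least prime exceeding $|\cL|$, so that $t<P\leq2|\cL|$, and fix an injection $\alpha\colon\cL\to\mathbb{F}_P\setminus\{0\}$. The \emph{digest} of the frame, with respect to the given moduli, is
\begin{align}
h(F):=\sum_{\ell}\bigl(\alpha(\ell),\alpha(\ell)^2,\ldots,\alpha(\ell)^t\bigr)\in\mathbb{F}_P^t,\label{eq:digest}
\end{align}
where $\ell$ runs over the labels of all symbols, with multiplicity. The summands in \eqref{eq:digest} form a Sidon set in the following standard sense.

\begin{proposition}\label{prop:sidon}
A multiset of at most $t$ nonzero elements of $\mathbb{F}_P$ is determined by its first $t$ power sums.
\end{proposition}

\begin{proof}
Pad the multiset with zeros to size $t$. Since $P>t$, Newton's identities determine the monic polynomial with these $t$ roots. Its nonzero roots form the original multiset.
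\end{proof}

The next lemma reduces error correction to the choice of suitable frames and moduli.

\begin{lemma}\label{le:recover}
Let $F$ and $F'$ be frames of $\bx$ and $\bx'$, both equipped with the moduli $\mu_1,\ldots,\mu_p$. Suppose that two chains of at most $t$ deletions each carry $F$ and $F'$, step by step, to the same frame $G$ of the same string. Let $I_j$ be the set of levels at which an inner deletion of either chain occurs in the $j$-th segment. If the elements of $I_j$ are pairwise incongruent modulo $\mu_j$ for every $j$, and $h(F)=h(F')$, then $\bx=\bx'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:effect}, each deletion removes the label of the deleted symbol and preserves all other labels. Since $h(F)-h(G)=h(F')-h(G)$, Proposition~\ref{prop:sidon} shows that the two chains remove the same multiset of labels.

Fix $j$. The $j$-th segments of $F$ and $F'$ have the same type. They also have the same number of native symbols, because the label $(j,*)$ is removed equally often. Let $\bg_a$ be the gap at level $a$ in the $j$-th segment of $G$. The corresponding gaps in $F$ and $F'$ have the form $\bp_a\bg_a$ and $\bp'_a\bg_a$, where $\bp_a$ and $\bp'_a$ consist of deleted symbols. Both prefixes are empty if $a\notin I_j$.

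For $a\in I_j$, the removed labels that begin with $(j,a\bmod\mu_j)$ are exactly the labels of $\bp_a$ in the first chain, and those of $\bp'_a$ in the second. Thus $|\bp_a|=|\bp'_a|\leq t$. Read from right to left, the third entries of these labels are $|\bg_a|,|\bg_a|+1,\ldots$ modulo $t$. These entries are distinct, so the fourth entries determine every symbol of the prefix, and $\bp_a=\bp'_a$. By \eqref{eq:gaps}, the two segments coincide.
\end{proof}

\section{A converse bound and explicit codes}\label{sec:large}

\subsection{Upper bound on the optimal code size}
The following bound is due to \cite{cmrs}, up to lower-order terms, for binary codes and logarithmic $k$. We include a short proof that covers all our parameters. It is Levenshtein's packing argument \cite{lev66}.

\begin{theorem}\label{thm:converse}
Every code for the weaker channel of Remark~\ref{re:weak}, and hence every $(t,k)$-code, has redundancy at least $t(\log_q n-k)-t\log_q k-O(1)$.
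\end{theorem}

\begin{proof}
Put $\eta=\lfloor n/(k+2)\rfloor q^{-k-2}$, so that $\eta=\Theta(nq^{-k}/k)$. It suffices to show that $|\cC|=O(q^n\eta^{-t})$, which is trivial if $\eta<2t$. Assume $\eta\geq2t$.

Mark $\lfloor n/(k+2)\rfloor$ disjoint blocks of $k+2$ consecutive positions, and let $Y(\bx)$ be the number of blocks on which $\bx$ equals $0^k11$. For uniform $\bx$, this is a binomial variable with mean $\eta$. By the Chernoff bound, at most $q^ne^{-\eta/8}$ strings have $Y(\bx)\leq\eta/2$.

Each counted block contains the start of a run of ones that has length at least two and follows a long run. Different blocks give different runs. Deleting the first symbol of any $t$ of these runs preserves the sequence of run symbols and shortens exactly the chosen runs. Hence a string with $Y(\bx)>\eta/2$ has at least $\binom{Y(\bx)}{t}\geq(\eta/2t)^t$ outputs of length $n-t$. The output sets of distinct codewords are disjoint, so
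\[
|\cC|\leq q^ne^{-\eta/8}+q^{n-t}(2t/\eta)^t=O(q^n\eta^{-t}).\qedhere
\]
\end{proof}

\subsection{Explicit construction based on Sidon sets}
In this subsection, assume that
\begin{align}
\tfrac12\log_q n+\log_q\log_q n\leq k\leq\log_q n.\label{eq:range}
\end{align}
In this range, most strings have their long runs so far apart that they cannot interact. Set $D=tk+1$ and $m=\lceil4nq^{1-k}\rceil$.

\begin{definition}[Sparse strings]
A string is sparse if it has fewer than $m$ long runs, and each long run is followed by $D$ symbols none of which lies in a long run. The canonical frame of a string is obtained by starting a new segment at each long run.
\end{definition}

\begin{lemma}\label{le:sparse}
For $n'\leq n$, at least half of the strings in $\Sigma_q^{n'}$ are sparse.
\end{lemma}

\begin{proof}
A uniform string has at most $nq^{1-k}$ long runs in expectation. By Markov's inequality, the first condition fails with probability at most $1/4$. If the second condition fails, then either a constant block of length $k$ ends in one of the last $D$ positions, or there are two disjoint constant blocks of length $k$ separated by fewer than $D$ symbols. The probability of this is at most $Dq^{1-k}+nDq^{2-2k}$, which is $o(1)$ by \eqref{eq:range}.
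\end{proof}

We append the digest to a sparse string. No further error correction is needed for the digest, since we can write it without long runs.

\begin{construction}\label{con:explicit}
Use the label set $\cL(m,D)$ and its prime $P$, and let all moduli equal $D$. Put $r_0=\lceil t\log_q P\rceil$, $r=r_0+\lceil r_0/(k-2)\rceil$ and $n'=n-r$.

Map a message in $\Sigma_q^{n'-1}$ to the sparse string $\bu\in\Sigma_q^{n'}$ of the same lexicographic rank. Write the digest of the canonical frame of $\bu$ with $r_0$ symbols, and split it into $\lceil r_0/(k-2)\rceil$ blocks of length at most $k-2$. Append these blocks to $\bu$ one at a time, preceding each by the least symbol that differs from the last symbol written so far. The resulting string of length $n$ is the codeword.
\end{construction}

\begin{theorem}\label{thm:explicit}
Under \eqref{eq:range}, Construction~\ref{con:explicit} gives a $(t,k)$-code with redundancy $t(\log_q n-k)+O(\log\log n)$. It can be encoded and decoded in deterministic polynomial time.
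\end{theorem}

\begin{proof}
Lemma~\ref{le:sparse} supplies at least $q^{n'-1}$ sparse strings. The redundancy is $r+1$. Since $P=O(nq^{-k}\log n)$ and $r_0=O(k)$, it has the stated size.

Sparse strings are recognized by an automaton with polynomially many states. It stores the last symbol, the current run length, the number of long runs, and the distance from the end of the previous long run. The number of sparse completions of any prefix can thus be computed by dynamic programming. Ranking and unranking then take polynomial time by enumerative coding \cite{cover}.

The suffix of length $r$ begins a new run and contains no long run, so the long runs of the codeword are those of $\bu$. Consider one of them. Each deletion that it triggers removes one symbol and absorbs at most one subsequent run of $\bu$. By induction, after $i\leq t$ such deletions, at most $ik<D$ of the symbols that originally followed it have been removed or absorbed, and every absorbed run was shorter than $k$. It therefore reaches neither the next long run nor the suffix, and no new long run appears.

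It follows that the output consists of a descendant $\bu'$ of $\bu$ and the intact suffix. Moreover, all deletions are inner, and each carries the canonical frame to the canonical frame. A deletion occurs at the current level of a head and lowers that level by less than $k$. If $a_j$ is the level of the $j$-th head of $\bu'$, then all deletions in the $j$-th segment occurred at levels in $\{a_j,\ldots,a_j+tk\}$. These levels are pairwise incongruent modulo $D$. By Lemma~\ref{le:recover}, the output determines $\bu$.

To decode, read the digest from the suffix and subtract the digest of the canonical frame of $\bu'$. Recover the removed labels by Newton's identities and a search for roots in $\mathbb{F}_P$. Each label specifies a segment $j$, a unique level in $\{a_j,\ldots,a_j+tk\}$, a position in the gap at that level, and a symbol. Reinserting these symbols gives $\bu$, whose rank is the message.
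\end{proof}

\section{Codes for general thresholds}\label{sec:general}
We now allow long runs to interact. A run of length at least $k$ must be native, since it can trigger deletions. A very short run cannot serve as the head of a later segment, since it may disappear. For intermediate lengths, either choice is harmless, provided that confusable strings make the same choice. A fixed cutoff does not achieve this, because a deletion can move a run across the cutoff.

We therefore choose an alternating frame at random, with probabilities that change only moderately under a deletion. We summarize the outcome by a \emph{template}, which lists approximate segment lengths and moduli. A template determines the frame, and the same template can describe all strings confusable with a given one. The main step is to make confusable strings select the same template.

Fix an integer $\Delta$ with $4t\leq\Delta\leq k/4$, and put
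\begin{align*}
\tau&=k-\Delta, & \lambda&=n^{4/\Delta}, & m&=\lceil4nq^{2\Delta-k}\rceil,\\
L&=\lceil2\log_q n\rceil+1, & \Lambda&=(t+1)L, & H&=\lceil3\log_2 n\rceil,\\
J&=2k^2L^2H\Lambda, & M&=J\lceil\log_2(4n)\rceil. &&
\end{align*}
Note that $\lambda\geq q^{16}>4$ and $M=O(\log^7 n)$.

\subsection{Random frames and templates}

\begin{definition}[Typical strings]
A string in $\Sigma_q^n$ is typical if
\begin{enumerate}[label=(T\arabic*)]
\item all its runs have length at most $L$;
\item it has fewer than $m$ runs of length greater than $k-2\Delta$;
\item in the list of its long runs, no $kL$ consecutive entries have the same symbol.
\end{enumerate}
The set of typical strings is denoted by $\cT$.
\end{definition}

\begin{lemma}\label{le:typical}
We have $|\cT|\geq q^n/2$. All runs in a descendant of a typical string have length at most $\Lambda$.
\end{lemma}

\begin{proof}
For a uniform string, (T1) fails with probability at most $nq^{-L}\leq1/n$. The expected number of runs in (T2) is at most $nq^{2\Delta-k}$, so (T2) fails with probability at most $1/4$.

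Suppose that (T3) fails for $kL$ runs with symbol $\sigma$. Then $L$ of them start at positions in the same residue class modulo $k$. Consider the disjoint blocks of length $k$ that start in this class. The first $k$ symbols of each of the $L$ runs form such a block. Every constant block between these lies in one of the $kL$ runs, so it also has symbol $\sigma$. Thus the list of constant blocks of this class has $L$ consecutive entries with the same symbol. Given which blocks of a class are constant, their symbols are independent and uniform. Summing over the $k$ classes shows that (T3) fails with probability at most $k(n/k)q^{1-L}\leq1/n$.

Finally, a run in a descendant is made of at most $t+1$ constant substrings of the original string.
\end{proof}

\begin{definition}[Templates]\label{def:template}
A template is a sequence $\bc=((u_1,\mu_1),\ldots,(u_p,\mu_p))$ with $u_j\in\mathbb{Z}$ and $\mu_j\in\{1,\ldots,M\}$. For an alternating frame $F=(\bw_1,\ldots,\bw_p)$, the misfit $\delta(F,\bc)$ is the maximum of the following numbers:
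\begin{enumerate}[label=(\roman*)]
\item $\bigl||\bw_j|-u_j\bigr|$, for $1\leq j\leq p$;
\item $\tau-|R|$, for every head $R$ other than the first;
\item $|R|-\tau$, for every foreign run $R$.
\end{enumerate}
We say that $F$ fits $\bc$ if $\delta(F,\bc)<\Delta$.
\end{definition}

If $F$ fits a template, then all its long runs are native, and every head other than the first has length greater than $k-2\Delta\geq2\Delta$. In particular, if it is a frame of a typical string, then $p\leq m$ by (T2).

\begin{lemma}\label{le:unique}
At most one alternating frame of a given string fits a given template.
\end{lemma}

\begin{proof}
Suppose that two do, and let $j$ be the first index at which their segments differ. The two $j$-th segments start at the same position, so they end at different positions and $j<p$. The two $(j+1)$-st heads are then distinct runs, each longer than $2\Delta$. Their starting positions differ by more than $2\Delta$. However, both $j$-th segments have length within $\Delta$ of $u_j$, a contradiction.
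\end{proof}

A segment may now contain many long runs, so its modulus must keep their levels apart. For a segment $\bw$ and a modulus $\mu$, define
\[
\sep(\bw,\mu)=\min\bigl\{|a-a'-i\mu| : a,a'\in A(\bw),\ i\in\mathbb{Z}\setminus\{0\}\bigr\}.
\]
The next lemma is the usual argument for hashing modulo a small integer; cf.\ \cite{fks}.

\begin{lemma}\label{le:modulus}
Let $\bw$ be a segment of a frame of a typical string, and suppose that $\bw$ has no long foreign run. Then $\sep(\bw,\mu)\geq H\Lambda$ for some $\mu\in\{1,\ldots,M\}$.
\end{lemma}

\begin{proof}
The long runs of $\bw$ have the same symbol and are consecutive in the list of long runs. Hence $|A(\bw)|\leq kL$ by (T3). Consider the nonzero integers $a-a'-e$ with $a,a'\in A(\bw)$ and $|e|<H\Lambda$. There are at most $J$ of them, each of absolute value at most $2n$. If the conclusion failed, then every $\mu\leq M$ would divide one of them, giving $\operatorname{lcm}(1,\ldots,M)\leq(2n)^J<2^M$. This contradicts the bound $\operatorname{lcm}(1,\ldots,M)\geq2^M$, which holds for all $M\geq7$ \cite{nair}.
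\end{proof}

Given a string $\bx$, generate an alternating frame and a template in three steps.
\begin{enumerate}
\item Scan the runs from left to right. The first run opens the first segment. A later run joins the current segment if its symbol is the current type. Otherwise, if its length is $\ell$, it opens a new segment with probability
\[
\pi(\ell)=\frac{\lambda^\ell}{\lambda^\ell+\lambda^\tau},
\]
and joins the current segment with probability $1-\pi(\ell)$.
\item Independently for each segment $\bw_j$, put $u_j=|\bw_j|+d$ with probability $\nu(d)=\frac{\lambda-1}{\lambda+1}\lambda^{-|d|}$, where $d\in\mathbb{Z}$.
\item Independently for each segment $\bw_j$, choose $\mu_j=\mu\in\{1,\ldots,M\}$ with probability $\kappa_{\bw_j}(\mu)$ proportional to $2^{\min\{\sep(\bw_j,\mu)/\Lambda,\,H\}}$.
\end{enumerate}
The outcome $(F,\bc)$ has probability
\begin{align}
Q_{\bx}(F,\bc)=\prod_{\substack{R\text{ a head,}\\ \text{not the first}}}\pi(|R|)\prod_{R\text{ foreign}}\bigl(1-\pi(|R|)\bigr)\prod_{j=1}^p\nu(u_j-|\bw_j|)\,\kappa_{\bw_j}(\mu_j).\label{eq:prob}
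\end{align}
The key property is that a frame can be transported along a deletion in either direction, with a controlled change in \eqref{eq:prob}. Put $\Gamma=16\lambda^2$.

\begin{lemma}\label{le:transport}
Let $\bx\to\by$, where all runs of $\bx$ have length at most $\Lambda$, and let $\bc$ be a template.
\begin{enumerate}[label=(\roman*)]
\item If an alternating frame $F$ of $\bx$ fits $\bc$, then the deletion carries $F$ to an alternating frame $G$ with $\delta(G,\bc)\leq\delta(F,\bc)+1$.
\item If an alternating frame $G$ of $\by$ fits $\bc$, then the deletion carries some alternating frame $F$ of $\bx$ with $\delta(F,\bc)\leq\delta(G,\bc)+1$ to $G$.
\item In both cases, $\Gamma^{-1}\leq Q_{\bx}(F,\bc)/Q_{\by}(G,\bc)\leq\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the trigger, let $\sigma$ be its symbol, and let $b\neq\sigma$ be the deleted symbol.

(i) Since $F$ fits $\bc$, the run $R$ is native in its segment $\bw_j$. Remove $b$ from its segment. If $b$ was the first symbol of $\bw_{j+1}$, that segment keeps its type because its head had length greater than $2\Delta$. So all types are preserved. The only new pair of adjacent symbols begins with the last symbol of $R$. If this pair straddles two segments, its symbols are the types of the $j$-th and $(j+1)$-st segments, which differ. Thus $G$ is an alternating frame.

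One segment becomes shorter by one. In an inner deletion, a foreign run becomes shorter or disappears, and a head may become longer. In a boundary deletion, one head becomes shorter by one. Hence the misfit increases by at most one.

(ii) In $\by$, the substring $R$ is a prefix of a long run. Since $G$ fits $\bc$, this run is native in its segment, say the $j$-th. Reinsert $b$ after $R$ as follows. If $R$ ends the $j$-th segment and there is a next segment of type $b$, put $b$ at the front of that segment. Otherwise, put $b$ in the $j$-th segment. In both cases the types are preserved and no run straddles two segments. We obtain an alternating frame $F$ that is carried to $G$.

One segment becomes longer by one. In the first case, a head also becomes longer. In the second case, a foreign run becomes longer by one, or a foreign run of length one is created. The insertion may split the $j$-th head, but then the new head is $R$, and $|R|\geq k>\tau$. Hence the misfit increases by at most one.

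(iii) For every $\ell$, both $\pi(\ell)/\pi(\ell-1)$ and $(1-\pi(\ell-1))/(1-\pi(\ell))$ lie in $[1,\lambda]$. If the run containing $b$ has length at least two, then the first two products in \eqref{eq:prob} change in just one factor, by a ratio of at most $\lambda$.

If that run has length one, it is foreign, and its factor $1-\pi(1)\in[1/2,1]$ disappears. In addition, if $R$ is a head, it may become longer, but its factor stays in $[1/2,1]$ because $|R|\geq\tau$. The combined ratio is at most $4\leq\lambda$.

In the last product of \eqref{eq:prob}, only one segment changes. Its factor $\nu$ changes by a ratio of at most $\lambda$. By Lemma~\ref{le:effect}(iii), its separation changes by at most $2\Lambda$ for every modulus. Each weight in the third step, and also the sum of these weights, thus changes by a ratio of at most $4$. So $\kappa$ changes by a ratio of at most $16$. Multiplying the three bounds gives $\Gamma$.
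\end{proof}

\subsection{Selecting templates consistently}
For $\bx\in\cT$ and a template $\bc$, let $W(\bc,\bx)=Q_{\bx}(F,\bc)$ if an alternating frame $F$ of $\bx$ fits $\bc$, and let $W(\bc,\bx)=0$ otherwise. This is well defined by Lemma~\ref{le:unique}. For each $\bx$, only finitely many of these weights are positive, and their sum is at most one.

\begin{definition}[Safe templates]
A template $\bc$ is safe for $\bx\in\cT$ if $\bx$ has an alternating frame $F=(\bw_1,\ldots,\bw_p)$ with $\delta(F,\bc)<\Delta-2t$ and $\sep(\bw_j,\mu_j)>4t\Lambda$ for all $j$.
\end{definition}

\begin{lemma}\label{le:mass}
For every $\bx\in\cT$, the templates that are safe for $\bx$ have total weight at least $1/2$.
\end{lemma}

\begin{proof}
The total weight is the probability that the random outcome $(F,\bc)$ satisfies both conditions in the definition. Put $d=\Delta-2t\geq\Delta/2$, so that $\lambda^{-d}\leq n^{-2}$.

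We have $\pi(\ell)\leq\lambda^{\ell-\tau}$ and $1-\pi(\ell)\leq\lambda^{\tau-\ell}$. A given run therefore contributes a term of size at least $d$ to the misfit with probability at most $\lambda^{-d}$. Given the frame, each segment has $||\bw_j|-u_j|\geq d$ with probability at most $2\lambda^{-d}$. There are at most $n$ runs and $n$ segments, so $\delta(F,\bc)\geq d$ with probability at most $3/n$.

Now condition on a frame with no long foreign run; every frame with misfit less than $d$ has this property. By Lemma~\ref{le:modulus}, each segment has a modulus of weight $2^H\geq n^3$. The moduli with separation at most $4t\Lambda$ have total weight at most $2^{4t}M$. The probability that one of them is chosen for some segment is at most $2^{4t}M/n^2$. Both failure probabilities are $o(1)$.
\end{proof}

Put $K=\Gamma^{2t}$.

\begin{lemma}\label{le:pair}
Let $\bx,\bx'\in\cT$ be confusable, and fix chains of at most $t$ deletions from each to a common descendant $\by$. If $\bc$ is safe for $\bx$, then $W(\bc,\bx')\geq W(\bc,\bx)/K$. Moreover, the two chains carry the frames of $\bx$ and $\bx'$ that fit $\bc$ to the same frame of $\by$.
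\end{lemma}

\begin{proof}
By Lemma~\ref{le:typical}, all strings in the two chains have runs of length at most $\Lambda$. Start from the frame of $\bx$ that fits $\bc$. Apply Lemma~\ref{le:transport}(i) along the first chain, and then Lemma~\ref{le:transport}(ii) backwards along the second. The misfit starts below $\Delta-2t$ and increases by at most one in each of at most $2t$ steps. Every frame along the way therefore fits $\bc$. By Lemma~\ref{le:unique}, the last one is the only alternating frame of $\bx'$ that does so. The bound on the weight follows from Lemma~\ref{le:transport}(iii).
\end{proof}

We can now make confusable strings agree on a template, at the price of discarding some strings.

\begin{lemma}\label{le:select}
There are a set $\cS\subset\cT$ with $|\cS|\geq q^n/(4K)$ and templates $\bc(\bx)$, $\bx\in\cS$, such that $\bc(\bx)$ is safe for $\bx$, and $\bc(\bx)=\bc(\bx')$ whenever $\bx,\bx'\in\cS$ are confusable.
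\end{lemma}

\begin{proof}
Give every template $\bc$ an independent exponential random variable $E_{\bc}$ of rate one. The same variables are used for all strings. Define the score $s(\bc,\bx)=E_{\bc}/W(\bc,\bx)$, which is infinite when the weight is zero. Say that $\bx\in\cT$ \emph{selects} $\bc$ if $\bc$ is safe for $\bx$ and
\[
K\,s(\bc,\bx)<s(\bc',\bx)\qquad\text{for all }\bc'\neq\bc.
\]
A string selects at most one template. Let $\cS$ be the set of strings that select one.

Fix $\bx$ and a safe $\bc$, and write $W=W(\bc,\bx)$. The variable $Ks(\bc,\bx)$ is exponential with rate $W/K$. The minimum of the other scores is independent of it and is exponential with rate at most $1-W$. Hence $\bx$ selects $\bc$ with probability at least
\[
\frac{W/K}{W/K+1-W}\geq\frac WK.
\]
By Lemmas~\ref{le:typical} and~\ref{le:mass}, the expected size of $\cS$ is at least $q^n/(4K)$. Fix positive values of the variables for which $|\cS|$ is at least this large.

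Suppose that confusable strings $\bx$ and $\bx'$ select different templates $\bc$ and $\bc'$. Since $\bc'$ is safe for $\bx'$, Lemma~\ref{le:pair} gives $s(\bc',\bx)\leq Ks(\bc',\bx')$. Therefore
\[
K\,s(\bc,\bx)<s(\bc',\bx)\leq K\,s(\bc',\bx'),
\]
so $s(\bc,\bx)<s(\bc',\bx')$. Exchanging the two strings gives the opposite inequality, a contradiction.
\end{proof}

\begin{remark}
A template has polynomial length in general, but it is never stored. The entire cost of agreeing on it is the factor $4K$ in Lemma~\ref{le:select}.
\end{remark}

\subsection{The construction and the optimal redundancy}

\begin{construction}\label{con:general}
Take $\cS$ and $\bc(\cdot)$ from Lemma~\ref{le:select}, and use the label set $\cL(m,M)$ and its prime $P$. For $\bx\in\cS$, let $F(\bx)$ be the alternating frame of $\bx$ that fits $\bc(\bx)$, equipped with the moduli listed in $\bc(\bx)$. Choose $\mathbf{v}\in\mathbb{F}_P^t$ to maximize the size of
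\[
\cC=\{\bx\in\cS : h(F(\bx))=\mathbf{v}\}.
\]
\end{construction}

\begin{theorem}\label{thm:general}
Assume $4t\leq\Delta\leq k/4$ and $k\leq\log_q n$. Construction~\ref{con:general} gives a $(t,k)$-code with redundancy at most
\[
t(\log_q n-k)+2t\Delta+\frac{16t\log_q n}{\Delta}+O(\log\log n).
\]
\end{theorem}

\begin{proof}
Suppose that $\bx,\bx'\in\cC$ are confusable. By Lemma~\ref{le:select}, they have the same template, and hence the same moduli $\mu_j$. By Lemma~\ref{le:pair}, two chains of at most $t$ deletions carry $F(\bx)$ and $F(\bx')$ to the same frame of a common descendant.

We verify the condition on levels in Lemma~\ref{le:recover}. Let $\bw_j$ be the $j$-th segment of $F(\bx)$. Every frame in the two chains is at most $2t$ steps from $F(\bx)$. By parts (i) and (iii) of Lemma~\ref{le:effect}, every element of $I_j$ is within $2t\Lambda$ of an element of $A(\bw_j)$. If two distinct elements of $I_j$ were congruent modulo $\mu_j$, we would have $\sep(\bw_j,\mu_j)\leq4t\Lambda$. This is impossible because the template is safe for $\bx$. Lemma~\ref{le:recover} now gives $\bx=\bx'$, a contradiction. Thus $\cC$ is a $(t,k)$-code.

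By averaging over $\mathbf{v}$, we have $|\cC|\geq q^n/(4KP^t)$. Since $K=(16n^{8/\Delta})^{2t}$ and $P\leq2m(1+qtM)$,
\[
\log_q K=\frac{16t\log_q n}{\Delta}+O(1),\qquad
\log_q P\leq\log_q n-k+2\Delta+O(\log\log n).
\]
The stated bound follows.
\end{proof}

Combining the construction with the converse bound gives our main result. Let $r^*(n,t,k)$ be the least redundancy of a $(t,k)$-code of length $n$ over $\Sigma_q$.

\begin{theorem}\label{thm:optimal}
Fix $q\geq2$, $t\geq1$ and $0<\gamma<1$.
\begin{enumerate}[label=(\roman*)]
\item If $k=\gamma\log_q n+O(1)$, then
\[
r^*(n,t,k)=(1-\gamma)t\log_q n+O(\sqrt{\log n}).
\]
For $\gamma>1/2$, the error term is $O(\log\log n)$ and is attained with polynomial-time encoding and decoding.
\item If $k\to\infty$ and $k\leq\gamma\log_q n$, then $r^*(n,t,k)=(1+o(1))\,t(\log_q n-k)$.
\item If $k\geq16t$ is constant, then $r^*(n,t,k)\leq(1+80/k)\,t\log_q n+O(\log\log n)$.
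\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds in (i) and (ii) follow from Theorem~\ref{thm:converse}. For the upper bounds, apply Theorem~\ref{thm:general} with $\Delta=\min\{\lfloor k/4\rfloor,\lceil\sqrt{\log_q n}\rceil\}$.

In (i), we have $\Delta=\Theta(\sqrt{\log n})$, and the assertion for $\gamma>1/2$ is Theorem~\ref{thm:explicit}. In (ii), we have $\Delta\to\infty$ and $\Delta=o(\log n)$, so the overhead is $o(\log n)$, while $\log_q n-k\geq(1-\gamma)\log_q n$. In (iii), we have $\Delta=\lfloor k/4\rfloor\geq\max\{4t,k/5\}$ for large $n$.
\end{proof}

\begin{remark}
For $t\geq2$ and constant $k>\max\{160,16t\}$, the coefficient in (iii) is smaller than the coefficient $2t-1$ inherited from \cite{engad}. It tends to $t$ as $k$ increases, although contextual deletions remain possible at a constant fraction of the positions of a typical string. We have not optimized the constants.
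\end{remark}

\section{Concluding remarks}\label{sec:conc}
We determined the leading term of the optimal redundancy for a fixed number of contextual deletions with threshold $k=\gamma\log_q n$. It equals the sphere-packing term for all $t$ and all $\gamma\in(0,1)$. A Sidon digest suffices once the string has a segmentation that the channel preserves. When long runs interact, such a segmentation can be chosen consistently at a cost of $o(\log n)$ symbols.

For $\gamma\leq1/2$, our result is existential. Lemma~\ref{le:select} compares exponentially many templates, and we do not know how to reach the same leading term in polynomial time. It is also natural to ask whether the $O(\sqrt{\log n})$ overhead can be reduced to $O(\log\log n)$, as it can for $\gamma>1/2$.

Finally, the method needs room between the runs that can trigger a deletion and the runs that can disappear. It gives nothing for $k<16t$, and in particular for the classical deletion channel. Whether the coefficient $t$ can be attained exactly for some constant threshold $k$ and all $t$ remains open.

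\end{document}
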